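\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1.}\ }{\hfill$\Box$\medskip}
\numberwithin{equation}{section}
\newenvironment{numitem}{\refstepcounter{equation}\begin{enumerate}%
\item[(\theequation)]}{\end{enumerate}}

\def\Rset{{\mathbb R}}
\def\Bscr{{\cal B}}
\def\Iscr{{\cal I}}
\def\Pscr{{\cal P}}
\def\Sscr{{\cal S}}
\def\eps{\varepsilon}
\def\xmin{x^{\rm min}}
\def\xmax{x^{\rm max}}
\def\bmax{b^{\rm max}}
\def\res{{\rm res}}

\begin{document}
\parskip=2pt

\title{Rotations and a complete description of stable sets in the general Alkan--Gale model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the market model of Alkan and Gale, contracts are the edges of a bipartite graph $G=(V,E)$, and each agent selects their intensities by a substitutable and size-monotone choice function. The stable assignments form a distributive lattice. Rotations and poset representations for this lattice have been developed for integer intensities and for special choice functions, and Karzanov has raised the problem of finding them in general.

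We solve this problem for arbitrary choice functions and arbitrary compact sets of admissible intensities. There is a canonical poset of rotations, endowed with a measure, such that the stable assignments are obtained exactly by integrating rotations over its closed sets. For real intensities we prove a converse: a necessary and sufficient condition for a set of vectors to be the set of stable assignments of a market on a given graph. It follows that the lattices realized by markets with at most $k$ edges are precisely the compact connected sublattices of $\Rset^{\lfloor k/4\rfloor}$. We also approximate a stable assignment of minimum cost, with error $\eps$ in both cost and stability, in time polynomial in $|E|$ and $1/\eps$.
\end{abstract}

\section{Introduction}\label{sec:intr}

The model of Alkan and Gale~\cite{AG} is a common extension of stable marriages~\cite{GS}, their many-to-many versions, and stable allocations~\cite{BB}. A market is a bipartite graph $G=(V,E)$ whose vertices are workers and firms and whose edges are contracts. A contract is executed with a real or discrete intensity, bounded by a capacity. Each agent has a substitutable and size-monotone \emph{choice function} (CF), which selects a part of any vector of intensities offered to it. An assignment is stable if all agents accept it and no contract is wanted in a larger amount by both parties. Alkan and Gale proved that the stable assignments form a nonempty distributive lattice $\Sscr$.

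Much more is known for stable marriages. Neighboring stable matchings differ by cycles, called \emph{rotations}, and the lattice consists of the closed sets of a poset on the rotations~\cite{IL}. This reduces linear optimization over $\Sscr$ to a minimum cut problem~\cite{ILG}. Similar theories were built for allocations~\cite{DM}, for $0,1$ intensities with quota-filling CFs~\cite{FZ}, for real intensities with CFs generated by weak orders~\cite{K1}, and for integer intensities with arbitrary CFs~\cite{K2} (see also~\cite{K3}). Each of them deals with finitely many rotations. Karzanov~\cite[Sect.~1]{K2} points out two problems for the general model: (i)~to describe the elementary transformations of stable assignments, and (ii)~to represent $\Sscr$ by an explicit poset.

For real intensities and arbitrary CFs, the usual constructions do not apply. No stable assignment has an immediate successor. The lattice can be a curved arc, with uncountably many directions of motion. It can also be a triangle $\{0\le t\le s\le1\}$, in which one rotation is released gradually while another is being performed.

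In this paper we solve both problems and determine which sets can occur as $\Sscr$. Our first result (Theorem~\ref{tm:repr}) allows the intensity of each contract to range over any compact set containing $0$. We construct a poset $\Pi$, which is a union of at most $|E|$ chains, a finite measure $\mu$ on it, and a vector $\chi^R\in\Rset^E$ for each $R\in\Pi$. The stable assignments are exactly the vectors
\begin{equation}\label{eq:main}
 x(\Iscr)=\xmin+\int_{\Iscr}\chi^R\,d\mu(R),
\end{equation}
where $\Iscr$ runs over the closed sets of $\Pi$. The rotations $\chi^R$ are alternating circulations, and incomparable rotations are edge-disjoint. The atoms of $\mu$ are rotations in the classical sense. For real intensities $\mu$ has no atoms. In this case every maximal chain of $\Sscr$ is a Lipschitz curve whose velocity is, almost everywhere, a convex combination of edge-disjoint rotations, and some maximal chain applies the rotations one at a time (Theorem~\ref{tm:route}).

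Our second result (Theorem~\ref{tm:char}) is a converse for real intensities. We list properties that every lattice of stable assignments has, and show that \emph{every} ordered set of vectors with these properties is the lattice of stable assignments for suitable CFs on the same graph. So the description is complete. One consequence is a continuous counterpart of Blair's theorem~\cite{blair} that all finite distributive lattices are realized by stable marriages, with the exact number of edges needed (Corollary~\ref{cor:blair}).

The third result concerns minimum cost for real intensities. We give a polynomial approximation scheme with additive errors in cost and in stability (Theorem~\ref{tm:cost}), and show that its dependence on the error cannot be made logarithmic.

Several ingredients are borrowed. Stable outcomes were expressed as fixed points of monotone maps by Adachi~\cite{Ad} and Fleiner~\cite{Fl}, and nonexpansive maps were applied to stable matchings by Feder~\cite{Fe}. Representations of abstract lattices by ordered measure spaces, which extend Birkhoff's theorem~\cite{birk}, go back to Arveson~\cite{Ar}. Embeddings of compact distributive lattices in products of chains are due to Baker and Stralka~\cite{BS}. Lemma~\ref{lm:retract} is a continuous, order-preserving analog of Bandelt's theorem on retracts of hypercubes~\cite{Ba}, and it uses the description of sublattices by pairs of coordinates~\cite{To}. We prove these facts in the form we need.

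Section~\ref{sec:def} fixes the setting. Section~\ref{sec:exch} introduces coordinates on $\Sscr$, and Section~\ref{sec:poset} constructs the poset of rotations. The converse is proved in Section~\ref{sec:char}, and the algorithm is given in Section~\ref{sec:comp}. Section~\ref{sec:concl} contains examples, one of which shows that the weighted poset of~\cite{K2} needs a correction.

\section{Definitions and settings}\label{sec:def}

Let $G=(V,E)$ be a bipartite graph without multiple edges, with sides $W$ (\emph{workers}) and $F$ (\emph{firms}). The set of edges at a vertex $v$ is $E_v$, and $x_v$ is the restriction of $x\in\Rset^E$ to $E_v$. We write $\vee,\wedge$ for the coordinatewise maximum and minimum, $a^+$ for $a\vee0$, and $|a|$ for the $\ell_1$-norm.
\medskip

$\bullet$ (\textbf{intensities}) Each edge $e$ has a compact set $\Bscr_e\subset\Rset_+$ of admissible intensities. It contains $0$, and its largest element is the \emph{capacity} $b(e)$. Put $\Bscr:=\prod_{e\in E}\Bscr_e$ and $\Bscr_v:=\prod_{e\in E_v}\Bscr_e$. A market is \emph{real} if $\Bscr_e=[0,b(e)]$ for all $e$, and \emph{integer} if $\Bscr_e=\{0,1,\ldots,b(e)\}$ for all $e$.
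\medskip

$\bullet$ (\textbf{choice functions}) Each vertex $v$ has a map $C=C_v:\Bscr_v\to\Bscr_v$ with $C(z)\le z$, such that for $z\ge z'$:
\begin{itemize}
\item[(A1)] if $z'\ge C(z)$, then $C(z')=C(z)$ (\emph{consistence});
\item[(A2)] $C(z)\wedge z'\le C(z')$ (\emph{substitutability});
\item[(A3)] $|C(z)|\ge|C(z')|$ (\emph{size monotonicity}).
\end{itemize}
Axiom (A1) follows from the other two. Also $C(z\vee z')\le C(z)\vee z'$ for all $z,z'$ by (A2), whence
\begin{equation}\label{eq:path}
 C(z\vee z')=C(C(z)\vee z').
\end{equation}
Applying the CFs of all firms at once gives a map $C_F:\Bscr\to\Bscr$, and the workers give $C_W$. Both maps obey the axioms.
\medskip

$\bullet$ (\textbf{stability}) Let $x[e]$ be obtained from $x\in\Bscr$ by raising its value at $e$ to $b(e)$.
\smallskip

\noindent\textbf{Definition 1.} If $C_F(x)=x$, let $I_F(x)$ be the set of edges $e$ with $C_F(x[e])(e)>x(e)$; these edges are \emph{interesting} for their firms. Define $I_W(x)$ similarly. A vector $x$ is \emph{acceptable} if $C_F(x)=C_W(x)=x$, and \emph{stable} if, in addition, $I_F(x)\cap I_W(x)=\emptyset$. The set of stable vectors is $\Sscr$. For $x,x'\in\Sscr$, we write $x\preceq x'$ if $C_F(x\vee x')=x'$.
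\smallskip

Part (a) of the next lemma shows that this is the usual notion, in which any increase at $e$ may be tried. By~\cite[Th.~1]{AG}, $\Sscr\ne\emptyset$.

\begin{lemma}\label{lm:int}
Let $C_F(x)=x$ and $z\ge x$.

{\rm(a)} If $C_F(z)(e)>x(e)$, then $e\in I_F(x)$.

{\rm(b)} If $C_F(z)=x$, and $z(e)>x(e)$ or $z(e)=b(e)$, then $e\notin I_F(x)$.

{\rm(c)} If $\bar x$ equals $x$ on $I_F(x)$ and $b$ elsewhere, then $C_F(\bar x)=x$.

\noindent The same holds for $W$.
\end{lemma}
\begin{proof}
Let $z'$ agree with $z$ at $e$ and with $x$ elsewhere. If $e\notin I_F(x)$, then $C_F(x[e])\le x\le z'\le x[e]$, so $C_F(z')=x$ by (A1). Then (A2) for $z\ge z'$ gives $C_F(z)(e)\le x(e)$, proving (a). In (b) we may assume that $z(e)>x(e)$. Now $C_F(z')=x$ by (A1), and (A2) for $x[e]\ge z'$ gives $C_F(x[e])(e)\le x(e)$. Finally, (a) implies $C_F(\bar x)\le x$, and (c) follows from (A1).
\end{proof}

By (b) and (c),
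\begin{numitem}\label{eq:cert}
$x$ is stable if and only if it has a \emph{certificate}, that is, a pair $y,z\in\Bscr$ with $y\vee z=b$ and $C_F(y)=C_W(z)=x$.
\end{numitem}

$\bullet$ (\textbf{transfers}) A map $g$ from a sublattice of $\Rset^n$ to $\Rset^{n'}$ is called a \emph{transfer} if $p\le q$ implies $g(p)\le g(q)$ and $|g(q)-g(p)|\le|q-p|$. Comparing $g(p\vee q)$ with $g(q)$, we get (cf.~\cite{CT})
\begin{equation}\label{eq:CT}
 |(g(p)-g(q))^+|\le|(p-q)^+|\qquad\mbox{for all }p,q.
\end{equation}
So transfers do not increase $\ell_1$-distances. A composition of transfers is a transfer. By (A2) and (A3), the map $z\mapsto z-C(z)$ is a transfer. In particular, every CF is 2-Lipschitz.
\medskip

\noindent\textbf{Example 1.} Let $g$ be a transfer from the real or integer cube $[0,B]^n$ to itself. Take $n$ cycles of length four with one common firm $f$. The $i$-th cycle has edges $e_i^1,\ldots,e_i^4$ of capacity $B$, numbered starting from $f$. For $k=1,2,3$, the vertex between $e_i^k$ and $e_i^{k+1}$ keeps all that is offered on $e_i^k$, and then as much of $e_i^{k+1}$ as fits into a quota $B$. The firm $f$ keeps the whole vector $s$ offered on $e_1^4,\ldots,e_n^4$, and keeps at most $B-g_i(s)$ on $e_i^1$. Axiom (A2) holds at $f$ since $g$ is monotone, and (A3) holds since $g$ does not expand distances.

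Each edge is limited by only one of its ends. The limit is $B-g_i(s)$ for $e_i^1$, and $B-x(e_i^k)$ for $e_i^{k+1}$. A vector $x$ is stable if and only if all its values equal their limits. Thus the stable vectors take the values $B-s_i,\,s_i,\,B-s_i,\,s_i$ on the $i$-th cycle, where $g(s)=s$. The relation $\preceq$ is the coordinatewise order on these $s$.

\section{Exchange lattices}\label{sec:exch}

We isolate the properties of $\Sscr$ on which the representation depends.
\smallskip

\noindent\textbf{Definition 2.} An \emph{exchange lattice} on $G$ is a nonempty compact set $S\subset\Rset_+^E$ with a lattice order $\preceq$ such that the join $\curlyvee$ and the meet $\curlywedge$ are continuous and:
\begin{itemize}
\item[(S1)] $\{(x\curlyvee x')(e),\,(x\curlywedge x')(e)\}=\{x(e),\,x'(e)\}$ for all $x,x'\in S$ and $e\in E$;
\item[(S2)] $x\preceq x'\preceq x''$ implies $x'\ge x\wedge x''$;
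\item[(S3)] for each $v\in V$, the size $|x_v|$ is the same for all $x\in S$.
\end{itemize}

By (S1), $x$ is determined by $x'$, $x\curlyvee x'$ and $x\curlywedge x'$. This cancellation law implies that $S$ is distributive. By compactness, a nonempty closed subset of $S$ that is closed under meets has a least element, and dually. We denote the least and greatest elements of $S$ by $\xmin$ and $\xmax$.

Most of the next proposition is contained in~\cite{AG}. We give a proof because we need the certificates that appear in it.

\begin{prop}\label{pr:exch}
$(\Sscr,\preceq)$ is an exchange lattice, with $x\curlyvee x'=C_F(x\vee x')$ and $x\curlywedge x'=C_W(x\vee x')$. If $(y,z)$ and $(y',z')$ certify $x$ and $x'$, then $(y\vee y',z\wedge z')$ certifies $x\curlyvee x'$, and $(y\wedge y',z\vee z')$ certifies $x\curlywedge x'$.
\end{prop}
\begin{proof}
Compactness follows from~\eqref{eq:cert}. Put $p:=C_F(x\vee x')$ and $q:=C_W(x\vee x')$. Consider an edge $e$ with, say, $x(e)\le x'(e)$. Both $p(e)$ and $q(e)$ are at most $x'(e)$. By Lemma~\ref{lm:int}(a) and the stability of $x$, at most one of them exceeds $x(e)$. Hence $p+q\le x+x'$. On the other hand, (A3) gives $|p_f|\ge\max\{|x_f|,|x'_f|\}$ for $f\in F$, and $|q_w|\ge\max\{|x_w|,|x'_w|\}$ for $w\in W$. Summing, we see that all these inequalities are equalities. This gives (S3) and $\{p(e),q(e)\}=\{x(e),x'(e)\}$.

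By~\eqref{eq:path}, $C_F(y\vee y')=p$. Put $t:=z\wedge z'$; then $y\vee y'\vee t=b$. By (A2), $C_W(t)\ge x\wedge t$ and $C_W(t)\ge x'\wedge t$. For $e$ as above, this gives $C_W(t)(e)\ge x(e)$. If $p(e)=x'(e)>x(e)$, then $e\in I_F(x)$, so $y(e)<b(e)$ and $z(e)=b(e)$. In this case $t(e)\ge x'(e)$, and $C_W(t)(e)\ge x'(e)$. Thus $C_W(t)\ge p$. Since $|C_W(t)|\le|x|=|p|$, equality holds. So $p$ is stable, with the stated certificate, and $q$ is treated symmetrically.

By~\eqref{eq:path}, each of the two operations makes $\Sscr$ a semilattice. The two orders are opposite, since $p=x'$ if and only if $q=x$. So we have a lattice with continuous operations that satisfies (S1). If $x\preceq x'\preceq x''$ and $x'(e)<\min\{x(e),x''(e)\}$, then $e\in I_F(x')\cap I_W(x')$ by Lemma~\ref{lm:int}(a). This is impossible, which proves (S2).
\end{proof}

\subsection{Rise and fall of an edge}

Let $S$ be an exchange lattice, and put $m(e):=\max\{x(e)\colon x\in S\}$. Property (S2) says that the value of an edge first rises and then falls along a chain. We measure the two phases by
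\[
 u_e(x):=\max\{y(e)\colon y\preceq x\},\qquad d_e(x):=m(e)-\max\{y(e)\colon y\succeq x\}.
\]
These numbers form vectors $u(x),d(x)\in\Rset^E_+$, whose restrictions to $E_v$ are denoted by $u_v(x),d_v(x)$. Note that $u(\xmin)=\xmin$ and $d(\xmin)=0$. Reversing the order of $S$ replaces $(u,d)$ by $(m-d,m-u)$.

\begin{lemma}\label{lm:ud}
{\rm(i)} $x=u(x)-d(x)$, and $d_e(x)>0$ implies $u_e(x)=m(e)$.

{\rm(ii)} $u$ and $d$ are continuous lattice homomorphisms from $S$ to $(\Rset^E,\vee,\wedge)$.

{\rm(iii)} $u_v(x)\le u_v(x')$ if and only if $d_v(x)\le d_v(x')$. Also $u_v(x)=u_v(x')$ if and only if $x_v=x'_v$. In particular, $u$ is injective.
\end{lemma}
\begin{proof}
(i) Consider the numbers $u_e(x)$ and $m(e)-d_e(x)$. The smaller one is $x(e)$, by (S2). The larger one is $m(e)$, by (S1) applied to $x$ and an element with value $m(e)$ at $e$.

(ii) By symmetry it suffices to consider $u$, which is clearly monotone. Any $y\preceq x\curlyvee x'$ is the join of $y\curlywedge x$ and $y\curlywedge x'$, so $y(e)\le\max\{u_e(x),u_e(x')\}$ by (S1). If $y\preceq x$ and $y'\preceq x'$ attain $u_e(x)$ and $u_e(x')$, then $y\curlywedge y'$ shows that $u_e(x\curlywedge x')\ge\min\{u_e(x),u_e(x')\}$. So $u$ is a homomorphism. The function $u_e$ is upper semicontinuous by compactness. It is lower semicontinuous because $x^k\to x$ and $y\preceq x$ imply $y\curlywedge x^k\to y$.

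(iii) By (S3), $|u_v|-|d_v|$ is constant. So $u_v(x\curlywedge x')=u_v(x)$ if and only if $d_v(x\curlywedge x')=d_v(x)$. This is the first claim, and it shows that $u_v(x)=u_v(x')$ implies $x_v=x'_v$.

Conversely, let $x_v=x'_v$. Passing to the meet and the join, we may assume that $x\preceq x'$. By (S2) and (S3), all elements between $x$ and $x'$ agree with $x$ on $E_v$. For $y\preceq x'$ and $e\in E_v$, the value $y(e)$ is taken by $y\curlyvee x$ or by $y\curlywedge x$, and is therefore at most $u_e(x)$. Hence $u_v(x')=u_v(x)$.
\end{proof}

Thus $u$ identifies $S$, as a lattice and as a topological space, with a compact sublattice of $\Rset^E$. Also $|x-x'|\le2|u(x)-u(x')|$, since $|d(x)-d(x')|=|u(x)-u(x')|$. For $S=\Sscr$, Lemma~\ref{lm:int}(a) gives:
\begin{numitem}\label{eq:peak}
if $e\notin I_F(x)$, then $u_e(x)=m(e)$; if $e\notin I_W(x)$, then $d_e(x)=0$.
\end{numitem}

\subsection{Real markets}

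For a real market, define a map $\Phi$ of the box $\Bscr\times\Bscr$ to itself by
\[
 \Phi(p,q):=\bigl(q+C_W(b-q),\ p-C_F(p)\bigr).
\]
It is a transfer, because $z-C_W(z)$ and $z-C_F(z)$ are transfers.

\begin{prop}\label{pr:conn}
For a real market, $(p,q)\mapsto p-q$ is an order-preserving map from the set of fixed points of $\Phi$ onto $\Sscr$. The set $\Sscr$ is connected.
\end{prop}
\begin{proof}
A pair $(p,q)$ is fixed if and only if $x:=p-q$ equals both $C_F(p)$ and $C_W(b-q)$. For each edge, $p(e)>x(e)$ or $q(e)=0$, so $x$ is then stable by Lemma~\ref{lm:int}(b). Conversely, for $x\in\Sscr$ take $p:=\bar x$ from Lemma~\ref{lm:int}(c) and $q:=p-x$. The vector $b-q$ equals $x$ on $I_W(x)$, so $C_W(b-q)=x$ by Lemma~\ref{lm:int}(c) and (A1). The order is preserved by~\eqref{eq:path}.

Let $P\le P'$ be fixed points. The map $\Phi$ preserves the box $[P,P']$ and does not increase the distances to $P$ and $P'$, whose sum is constant on this box. So it preserves the convex set of points of the box equidistant from $P$ and $P'$. By Brouwer's theorem, this set contains a fixed point. Repeated halving gives a path of fixed points from $P$ to $P'$. Since the monotone map $\Phi$ has a least fixed point, its fixed points form a connected set.
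\end{proof}

\section{Poset of rotations}\label{sec:poset}

In this section $S$ is any exchange lattice. In particular, it may be the set $\Sscr$ of any market.

\subsection{Construction and representation}

For $\xmin(e)<\theta\le m(e)$, let $J_e^+(\theta)$ be the least $x\in S$ with $u_e(x)\ge\theta$. For $0<\theta\le d_e(\xmax)$, let $J_e^-(\theta)$ be the least $x\in S$ with $d_e(x)\ge\theta$. They exist by Lemma~\ref{lm:ud}(ii), and
\begin{equation}\label{eq:J}
 J_e^+(\theta)\preceq x\Longleftrightarrow\theta\le u_e(x),\qquad
 J_e^-(\theta)\preceq x\Longleftrightarrow\theta\le d_e(x).
\end{equation}
By minimality, $J_e^+(\theta)$ itself attains the maximum defining $u_e$, so $d_e$ vanishes on it. In a market, $J_e^+(\theta)$ is therefore the best stable assignment for the workers among those that use $e$ with intensity at least $\theta$.

Let $K_e^\pm$ be the image of the monotone map $J_e^\pm$. By Lemma~\ref{lm:ud}(i), each element of $K_e^+$ strictly precedes each element of $K_e^-$. So $K_e:=K_e^+\cup K_e^-$ is a chain.
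\smallskip

\noindent\textbf{Definition 3.} The \emph{poset of rotations} is $\Pi:=\bigcup_eK_e$, ordered by $\preceq$. A set $\Iscr\subseteq\Pi$ is \emph{closed} if $R\in\Pi$ and $R\preceq R'\in\Iscr$ imply $R\in\Iscr$. Put $\Pi_x:=\{R\in\Pi\colon R\preceq x\}$. Let $\mu_e^\pm$ be the image of Lebesgue measure under $J_e^\pm$, and put $\mu:=\sum_e\mu_e^+$.
\smallskip

The image of an interval under a monotone map differs from its topological closure by a countable set. Hence $\Pi$ and all its closed sets in the above sense are Borel sets. By~\eqref{eq:J},
\begin{equation}\label{eq:mu}
 \mu_e^+(\Pi_x)=u_e(x)-\xmin(e),\qquad\mu_e^-(\Pi_x)=d_e(x).
\end{equation}
For rational $\theta$, each nonempty set $\{x\in S\colon u_e(x)\le\theta\}$ has a greatest element. List these elements as $y^1,y^2,\ldots$. The sets $\Pi_{y^k}$ separate the points of $\Pi$ and generate its Borel $\sigma$-algebra. The family of all $\Pi_x$ contains $\Pi$ and is closed under intersection. So a finite measure on $\Pi$ is determined by its values on this family. Now (S3) and~\eqref{eq:mu} give
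\begin{equation}\label{eq:cons}
 \sum_{e\in E_v}\mu_e^+=\sum_{e\in E_v}\mu_e^-\qquad\mbox{for each }v\in V.
\end{equation}
In particular, $\mu_e^-\le\mu$. We define the \emph{rotation vector} $\chi^R\in\Rset^E$ by the densities
\[
 \chi^R(e):=\frac{d(\mu_e^+-\mu_e^-)}{d\mu}(R),
\]
chosen to be nonnegative on $K_e^+$, nonpositive on $K_e^-$, and zero outside $K_e$. Apart from values on a null set, no choices have been made.

\begin{theorem}\label{tm:repr}
{\rm(i)} For almost every $R$, the vector $\chi^R$ has norm $2$, and its values on each $E_v$ sum to zero. Rotations whose supports share an edge are comparable. Those that increase an edge precede those that decrease it.

{\rm(ii)} Formula~\eqref{eq:main} maps the closed sets of $\Pi$ onto $S$, and takes unions and intersections to joins and meets. Two closed sets have the same image if and only if they differ by a null set.

{\rm(iii)} An element $x'$ immediately succeeds $x$ if and only if $x\prec x'$ and $\mu$ restricted to $\Pi_{x'}-\Pi_x$ is concentrated at one point $R$. In this case $x'-x=\mu(\{R\})\chi^R$.
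\end{theorem}
\begin{proof}
(i) The sums vanish by~\eqref{eq:cons}. The positive part of $\chi^R$ has norm $1$, by the definition of $\mu$ and since $K_e^+\cap K_e^-=\emptyset$. The other claims follow from the structure of the chain $K_e$.

(ii) By~\eqref{eq:mu}, $x(\Pi_x)=u(x)-d(x)=x$. By~\eqref{eq:J} and Lemma~\ref{lm:ud}(ii), we have $\Pi_{x\curlyvee x'}=\Pi_x\cup\Pi_{x'}$ and $\Pi_{x\curlywedge x'}=\Pi_x\cap\Pi_{x'}$. So the symmetric difference of $\Pi_x$ and $\Pi_{x'}$ has measure $|u(x)-u(x')|$, which is positive for $x\ne x'$.

It remains to show that a closed set $\Iscr\ne\emptyset$ differs from some $\Pi_x$ by a null set. Since $u(S)$ is a compact sublattice of $\Rset^E$, there is $x\in S$ with $u(x)=\sup\{u(R)\colon R\in\Iscr\}$. Then $\Iscr\subseteq\Pi_x$. If $\xmin(e)<\theta<u_e(x)$, then some $R\in\Iscr$ has $u_e(R)\ge\theta$. Thus $J_e^+(\theta)\preceq R$, and $J_e^+(\theta)\in\Iscr$. Therefore $\mu_e^+(\Pi_x-\Iscr)=0$ for every $e$.

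(iii) If the restricted measure is concentrated at one point, then no element lies strictly between $x$ and $x'$, by (ii). Otherwise some $\Pi_{y^k}$ splits $\Pi_{x'}-\Pi_x$ into two parts of positive measure. Then $x\curlyvee(y^k\curlywedge x')$ lies strictly between $x$ and $x'$.
\end{proof}

For a finite $S$ the measure $\mu$ is purely atomic, and we recover the poset of Birkhoff~\cite{birk}. For an integer market, the differences in (iii) are the alternating cycles described in~\cite[Sect.~3]{K2}.

\subsection{Routes}

Now let $S$ be connected, as it is for a real market. Then $u_e$ takes all values between $\xmin(e)$ and $m(e)$. So $u_e(J_e^+(\theta))=\theta$, each $J_e^+$ is injective, and $\mu$ has no atoms. Put $N:=\mu(\Pi)$.

A \emph{route} is a monotone map $\gamma:[0,N]\to S$ with $\mu(\Pi_{\gamma(t)})=t$. It is 2-Lipschitz. A maximal chain of $S$ is compact and has no gaps, by Theorem~\ref{tm:repr}(iii). So the maximal chains are exactly the images of routes. We say that $\gamma$ \emph{applies} a rotation $R$ at the time $\tau(R):=\min\{t\colon R\preceq\gamma(t)\}$. Every route applies every rotation once, which is the invariance property of~\cite{IL}. The next theorem shows that the vectors $\chi^R$ are the elementary motions in $S$.

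\begin{theorem}\label{tm:route}
{\rm(i)} For any route $\gamma$ and almost every $t$, the derivative $\gamma'(t)$ is a convex combination of the vectors $\chi^R$ with $\tau(R)=t$. These vectors have disjoint supports.

{\rm(ii)} There is a route for which $\tau$ is a measure-preserving bijection, up to null sets, and $\gamma'(\tau(R))=\chi^R$ for almost every $R$.
\end{theorem}
\begin{proof}
(i) Let $\tau(R)=t$. If $R=J_e^+(\theta)$, then $u_e(\gamma(t))=\theta$ and $d_e(\gamma(t))=0$, by continuity. If $R=J_e^-(\theta)$, then $d_e(\gamma(t))=\theta>0$. So $\tau^{-1}(t)$ contains at most one element of each $K_e$. Hence it is finite, and its vectors have disjoint supports.

Since $\{\tau\le t\}=\Pi_{\gamma(t)}$, the map $\tau$ takes $\mu$ to Lebesgue measure. Disintegrate $\mu=\int\mu_t\,dt$, where $\mu_t$ is a probability measure on $\tau^{-1}(t)$. By~\eqref{eq:main}, $\gamma'(t)=\int\chi^R\,d\mu_t(R)$ for almost every $t$.

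(ii) Let $\sigma(R)$ be the sum of $3^{-k}$ over all $k$ with $R\not\preceq y^k$. This Borel function is monotone and injective. Hence the sets $\{\sigma\le c\}$ are closed in $\Pi$, and their measure $H(c)$ is a continuous function of $c$. Define $\gamma(H(c)):=x(\{\sigma\le c\})$. By Theorem~\ref{tm:repr}(ii) this is a route, and $\tau=H\circ\sigma$ almost everywhere. The function $H$ is injective outside its intervals of constancy, and these have a null preimage under $\sigma$. So $\tau$ is injective outside a null set, and almost every $\mu_t$ is a point mass.
\end{proof}

\section{Characterization of stable sets}\label{sec:char}

An exchange lattice may impose relations between rotations in distant parts of the graph, which agents could not enforce. We need one more condition to exclude this. Put $S_v:=\{x_v\colon x\in S\}$. By Lemma~\ref{lm:ud}(iii), $u_v(x)$ depends only on $x_v$, so it is defined for any $x\in\Rset^E$ with $x_v\in S_v$.
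\smallskip

\noindent\textbf{Definition 4.} An exchange lattice $S$ is \emph{local} if for each edge $e$ there are $\alpha^e,\beta^e\in S$ with $d_e(\alpha^e)=0$ and $u_e(\beta^e)=m(e)$, such that $S$ is exactly the set of vectors $x\in\Rset^E$ satisfying:
\begin{itemize}
\item[(L1)] $x_v\in S_v$ for each $v\in V$;
\item[(L2)] for each edge $e=wf$, either $u_w(x)\le u_w(\alpha^e)$ or $u_f(x)\ge u_f(\beta^e)$.
\end{itemize}

Thus any relations are allowed among rotations that meet at a vertex. Each edge adds one more, at the peak of its value: the worker cannot pass $\alpha^e$ until the firm has reached $\beta^e$.

\begin{theorem}\label{tm:char}
An ordered set $(S,\preceq)$ with $S\subset\Rset^E_+$ is the lattice of stable assignments of some real market on $G$ if and only if it is a connected local exchange lattice.
\end{theorem}

The CFs that realize $S$ are built with the help of two lemmas.

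\subsection{Two constructions}

\begin{lemma}\label{lm:retract}
For any compact connected sublattice $L\subset\Rset^n$, there is a transfer $\pi:\Rset^n\to L$ that is the identity on $L$.
\end{lemma}
\begin{proof}
Let $Q$ be the smallest box containing $L$. Coordinatewise truncation to $Q$ is a transfer, so it suffices to define $\pi$ on $Q$.

Fix $i\ne j$. For $p\in Q$ and $s:=p_i+p_j$, there is $\ell\in L$ with $\ell_i+\ell_j=s$, since $L$ is connected and contains both extreme corners of $Q$. Let $a(s)$ be the maximum of $\ell_i$ over such $\ell$. The set $\{\ell\vee\ell'\colon\ell'\in L\}$ is connected, so every larger value of the sum is attained above $\ell$. Hence $a(s)$ is nondecreasing. Every smaller value is likewise attained below $\ell$, so $s-a(s)$ is nondecreasing too.

Define $T_{ij}:Q\to Q$ by replacing $p_i$ with $\min\{p_i,a(s)\}$ and $p_j$ with $\max\{p_j,s-a(s)\}$. This map is monotone and preserves the sum of coordinates, so it is a transfer. It fixes $L$. Let $\ell^{ij}\in L$ attain $a(s)$. If $T_{ij}(p)\ne p$, then $T_{ij}(p)$ is strictly closer to $\ell^{ij}$ than $p$ is. If $T_{ij}(p)=p$, then $\ell^{ij}_i\ge p_i$ and $\ell^{ij}_j\le p_j$.

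Suppose that all $T_{ij}$ fix $p$. Choosing also $\ell^{ii}\in L$ with $\ell^{ii}_i=p_i$, we get $p=\bigvee_i\bigwedge_j\ell^{ij}\in L$. Consequently, the composition $T$ of all $T_{ij}$, in any fixed order, brings each point of $Q-L$ strictly closer to some point of $L$.

For $p\in Q$ and $\ell\in L$, the distances $|T^k(p)-\ell|$ do not increase with $k$. So a limit point $\bar p$ of the sequence $T^k(p)$ satisfies $|T(\bar p)-\ell|=|\bar p-\ell|$ for all $\ell\in L$. Hence $\bar p\in L$, and then the whole sequence converges to $\bar p$. The map $\pi:=\lim T^k$ is as required.
\end{proof}

\begin{lemma}\label{lm:CF}
Let $g$ be a transfer from a box $[0,b]$ to itself. For $z\in[0,b]$, let $z^*$ be the least fixed point of the monotone map $p\mapsto(z+g(p))\wedge b$. Then $z^*\ge z$, and $C(z):=z^*-g(z^*)$ is a choice function obeying {\rm(A1)--(A3)}.
\end{lemma}
\begin{proof}
The point $z^*$ exists by Tarski's theorem, is at least $z$, and is nondecreasing in $z$. We have $C(z)=z\wedge(b-g(z^*))$. This gives $0\le C(z)\le z$, and also (A2), since $b-g(z^*)$ is nonincreasing in $z$. The size $|C(z)|=|z^*|-|g(z^*)|$ is nondecreasing in $z$, since $g$ is a transfer. This is (A3), and (A1) follows.
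\end{proof}

\subsection{Proof of Theorem~\ref{tm:char}}

\noindent\textbf{Necessity.} By Propositions~\ref{pr:exch} and~\ref{pr:conn}, only locality has to be shown. For $e=wf$, let $Y$ be the set of $x\in\Sscr$ with $e\notin I_F(x)$. This set is compact. It is also closed under meets. Indeed, take certificates with $y=\bar x$ and $y'=\bar x'$, and apply Proposition~\ref{pr:exch} and Lemma~\ref{lm:int}(b). So $Y$ has a least element $\beta^e$ unless it is empty, and $u_e(\beta^e)=m(e)$ by~\eqref{eq:peak}.

Let $x\in Y$, $x'\in\Sscr$ and $u_f(x')\ge u_f(x)$. Then $C_f(x_f\vee x'_f)=x'_f$ by Lemma~\ref{lm:ud}(iii), and $C_f(x[e]_f\vee x'_f)=x'_f$ by~\eqref{eq:path}. So $x'\in Y$ by Lemma~\ref{lm:int}(b). Thus $Y=\{x\in\Sscr\colon u_f(x)\ge u_f(\beta^e)\}$.

Symmetrically, the set $X$ of $x\in\Sscr$ with $e\notin I_W(x)$ is either empty or equal to $\{x\in\Sscr\colon u_w(x)\le u_w(\alpha^e)\}$, where $d_e(\alpha^e)=0$. If $Y=\emptyset$, then $X=\Sscr$, and we put $\alpha^e=\beta^e:=\xmax$. If $X=\emptyset$, we put $\alpha^e=\beta^e:=\xmin$. Now any vector satisfying (L1) is acceptable, and (L2) says precisely that no edge is interesting for both of its ends. Hence $\Sscr$ is local.
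\medskip

\noindent\textbf{Sufficiency.} Let $S$ be a connected local exchange lattice. Put $b(e):=m(e)+1$. For $e=wf$, define
\[
 X_e:=\{x\in S\colon u_w(x)\le u_w(\alpha^e)\},\qquad Y_e:=\{x\in S\colon u_f(x)\ge u_f(\beta^e)\}.
\]
These are a compact ideal and a compact filter, and they cover $S$. By Lemma~\ref{lm:ud}(iii), $d_e=0$ on $X_e$. Also $u_e=m(e)$ on $Y_e$.

We insert an extra phase between the rise and the fall of each edge, in which an additional unit is offered and rejected. Let $\hat S$ be the set of pairs $\ell=(x,\lambda)\in S\times[0,1]^E$ such that, for all $e$,
\[
 \lambda(e)<1\ \Longrightarrow\ x\in X_e,\qquad\quad\lambda(e)>0\ \Longrightarrow\ x\in Y_e.
\]
This is a compact sublattice of the product. Its fibers over the connected set $S$ are nonempty boxes, so it is connected. Put
\[
 U(\ell):=u(x)+\lambda,\qquad D(\ell):=d(x)+\lambda.
\]
For a fixed $e$, the pairs $(u_e(x),\lambda(e))$ lie on one chain in the plane, and so do the pairs $(d_e(x),\lambda(e))$. Hence $U$ and $D$ are continuous lattice homomorphisms from $\hat S$ to $[0,b]$, and $U-D=x$. Call $\ell$ \emph{integral} if $\lambda\in\{0,1\}^E$. Every $x\in S$ has an integral $\ell$ over it, and
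\begin{numitem}\label{eq:compl}
for an integral $\ell$ and each edge $e$, either $U(\ell)(e)=b(e)$ or $D(\ell)(e)=0$.
\end{numitem}

The difference $|U_v|-|D_v|$ is constant. As in Lemma~\ref{lm:ud}(iii), it follows that for a firm $f$ the rule $U_f(\ell)\mapsto D_f(\ell)$ is a well-defined transfer on the compact connected sublattice $U_f(\hat S)$. Compose it with the retraction from Lemma~\ref{lm:retract}. We obtain a transfer $g_f$ from $[0,b_f]$ to itself such that
\begin{numitem}\label{eq:g}
$g_f(U_f(\ell))=D_f(\ell)$ for all $\ell\in\hat S$, and every value of $g_f$ belongs to $D_f(\hat S)$.
\end{numitem}
For a worker $w$, define $g_w$ in the same way, with $(b-D,\,b-U)$ in place of $(U,D)$. Let $C_v$ be the CF obtained from $g_v$ by Lemma~\ref{lm:CF}, and let $\Sscr$ be the stable set of the resulting market. We write $g_F$ and $g_W$ for the maps $g_v$ applied on one side at once.
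\medskip

\noindent\textbf{Claim 1.} \emph{$S\subseteq\Sscr$, and the two orders agree on $S$.}
\smallskip

Take an integral $\ell$ over $x\in S$, and write $U,D$ for $U(\ell),D(\ell)$. By~\eqref{eq:compl}, $(U+D)\wedge b=U$. So $U^*=U$ and $C_F(U)=U-D=x$. Symmetrically, $C_W(b-D)=x$. Since $U\vee(b-D)=b$, we have a certificate for $x$. If $\ell'$ is integral over $x'$, then $\ell\vee\ell'$ is integral as well, and~\eqref{eq:path} gives $C_F(x\vee x')=C_F(U(\ell\vee\ell'))=x\curlyvee x'$. This proves the claim.
\medskip

\noindent\textbf{Claim 2.} \emph{$\Sscr\subseteq S$.}
\smallskip

Let $x'\in\Sscr$ have a certificate $(y,z)$. Let $y^*$ be formed from $y$ by the firms, and $z^*$ from $z$ by the workers, as in Lemma~\ref{lm:CF}. Put
\[
 p:=y^*,\qquad q:=g_F(y^*),\qquad p':=b-g_W(z^*),\qquad q':=b-z^*.
\]
Then $p-q=p'-q'=x'$. Since $y\vee z=b$,
\begin{numitem}\label{eq:alt}
for each edge $e$, either $p(e)=b(e)$ or $q'(e)=0$.
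\end{numitem}
In both cases the common value of $p-p'$ and $q-q'$ at $e$ is nonnegative.

Let $\ell$ be integral, and again write $U,D$ for $U(\ell),D(\ell)$. By~\eqref{eq:CT} and~\eqref{eq:g}, for all $f\in F$ and $w\in W$,
\begin{equation}\label{eq:vert}
 |(q_f-D_f)^+|\le|(p_f-U_f)^+|,\qquad|(p'_w-U_w)^+|\le|(q'_w-D_w)^+|.
\end{equation}
On the other hand, on each edge we have
\begin{equation}\label{eq:edge}
 (p-U)^+-(p'-U)^+\le(q-D)^+-(q'-D)^+.
\end{equation}
Indeed, if $U(e)=b(e)$, then the left side is $0$ and the right side is nonnegative. If $D(e)=0$, then the right side equals $p(e)-p'(e)$, which bounds the left side. Summing~\eqref{eq:vert} over the vertices and~\eqref{eq:edge} over the edges gives opposite inequalities. So equality holds throughout~\eqref{eq:vert}.

By Claim~1 and (S3) for $\Sscr$, we have $|p_f|-|q_f|=|U_f|-|D_f|$. Therefore the negative parts of $q_f-D_f$ and $p_f-U_f$ also have equal norms. We conclude that
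\begin{numitem}\label{eq:sandwich}
for an integral $\ell$, $q_f\le D_f(\ell)$ implies $p_f\le U_f(\ell)$, and $q_f\ge D_f(\ell)$ implies $p_f\ge U_f(\ell)$.
\end{numitem}

Fix a firm $f$. By~\eqref{eq:g}, $q_f=D_f(x,\lambda)$ for some $(x,\lambda)\in\hat S$. The fiber over $x$ contains all vectors between the roundings $\lfloor\lambda\rfloor$ and $\lceil\lambda\rceil$. Applying~\eqref{eq:sandwich} to these two roundings, we get $p_f=U_f(x,\lambda')$ for some $(x,\lambda')\in\hat S$. Then $q_f=g_f(p_f)=D_f(x,\lambda')$, and so $x'_f=x_f\in S_f$. Moreover, if $e\in E_f$ and $p(e)=b(e)$, then $\lambda'(e)=1$. Hence $x\in Y_e$, that is, $u_f(x')\ge u_f(\beta^e)$.

The symmetric argument shows that $x'_w\in S_w$ for each worker $w$, and that $q'(e)=0$ implies $u_w(x')\le u_w(\alpha^e)$ for $e\in E_w$. In view of~\eqref{eq:alt}, $x'$ satisfies (L1) and (L2). So $x'\in S$, which proves the claim and the theorem. \hfill$\Box$

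\subsection{The lattices that occur}

\begin{corollary}\label{cor:blair}
A lattice is isomorphic to the lattice of stable assignments of a real market with at most $k$ edges if and only if it is isomorphic to a compact connected sublattice of $\Rset^n$, where $n=\lfloor k/4\rfloor$.
\end{corollary}
\begin{proof}
Given such a sublattice $L$, translate it into a cube $[0,B]^n$ and use Example~1, with the retraction onto $L$ as $g$.

Conversely, consider a real market with at most $k$ edges. By Theorem~\ref{tm:repr}(i), after deleting a null set from $\Pi$, the support of each rotation contains a cycle, and hence at least four edges. Incomparable rotations have disjoint supports, so antichains have at most $n$ elements. By Dilworth's theorem~\cite{Di}, which holds for infinite posets of finite width, the remaining rotations are covered by $n$ chains $Z_1,\ldots,Z_n$.

Let $\mu^*$ be the outer measure. Then $\nu_i(A):=\mu^*(A\cap Z_i)$ is a Borel measure, and $\nu_i\le\mu\le\sum_i\nu_i$. Put $t_i(x):=\nu_i(\Pi_x)$. The sets $\Pi_x\cap Z_i$ are nested, so $t=(t_1,\ldots,t_n)$ is a lattice homomorphism. For the same reason, $|t(x)-t(x')|$ is the value of $\sum_i\nu_i$ on the symmetric difference of $\Pi_x$ and $\Pi_{x'}$. This lies between $|u(x)-u(x')|$ and $n|u(x)-u(x')|$. So $t$ is a continuous embedding, and its image is compact and connected.
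\end{proof}

\section{Computational aspects}\label{sec:comp}

In this section the market is real, the CFs are given by oracles, and we count oracle calls and arithmetic operations. We scale the capacities so that $\bmax:=\max_eb(e)=1$. Put $n:=2|E|$ and $\res(P):=|\Phi(P)-P|$.

\begin{lemma}\label{lm:box}
Let $Q\subseteq\Bscr\times\Bscr$ be a box, and let $\Phi_Q$ be $\Phi$ followed by coordinatewise truncation to $Q$. Iterate $\Phi_Q$ from the least corner of $Q$. Within $1+n/\eta$ steps we reach $P$ with $|\Phi_Q(P)-P|\le\eta$. If $Q$ contains a fixed point of $\Phi$, then $\res(P)\le2\eta$, and the iterates converge to the least fixed point of $\Phi$ in $Q$.
\end{lemma}
\begin{proof}
The iterates increase, and their total increase is at most $n$. For a fixed point $P^*\in Q$ of $\Phi$,
\[
 |\Phi(P)-\Phi_Q(P)|=|\Phi(P)-P^*|-|\Phi_Q(P)-P^*|\le|P-P^*|-|\Phi_Q(P)-P^*|\le\eta.
\]
So $\res(P)\le2\eta$. Letting $\eta\to0$, we see that the limit is fixed by $\Phi$. All iterates are at most $P^*$.
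\end{proof}

This gives a deferred-acceptance construction of the chains $K_e^+$, which carry $\mu$. Namely, run the iteration in the box defined by $p(e)\ge\theta$. Its limit $(p,q)$ satisfies $p-q=J_e^+(\theta)$. Indeed, every fixed point over $J_e^+(\theta)$ lies in this box, so $x:=p-q\preceq J_e^+(\theta)$ by Proposition~\ref{pr:conn}. Conversely, either $x(e)=p(e)\ge\theta$, or $e\notin I_F(x)$ by Lemma~\ref{lm:int}(b). In both cases $u_e(x)\ge\theta$, in view of~\eqref{eq:peak}.

By Theorem~\ref{tm:repr}, minimizing a linear cost $cx$ over $\Sscr$ amounts to finding a closed set of minimum weight in $\Pi$. We solve a finite approximation of this problem. Call an acceptable vector $x$ \emph{$\eps$-stable} if for each edge $e$, at least one of $C_F(x[e])(e)$ and $C_W(x[e])(e)$ is at most $x(e)+\eps$.

\begin{theorem}\label{tm:cost}
Given $c\in[-1,1]^E$ and $0<\eps<1$, one can find an $\eps$-stable vector $x$ with $cx\le\min\{cy\colon y\in\Sscr\}+\eps$ in time polynomial in $|E|$ and $1/\eps$.
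\end{theorem}
\begin{proof}
Put $M:=\lceil4n/\eps\rceil$ and $\eta:=\eps/(54n^2)$. For $P=(p,q)$, put $\bar c(P):=c(p-q)$.

\emph{Stage 1.} For all coordinates $i,j$ and all $a,a'\in\{0,\ldots,M\}$, consider the box defined by $P_i\ge a/M$ and $P_j\le(a'+1)/M$. If it is nonempty, apply Lemma~\ref{lm:box} to it. Let $\Pscr$ be the set of points found that have $\res\le2\eta$.

\emph{Stage 2.} Call $k\in\{0,\ldots,M\}^n$ \emph{feasible} if for all $i,j$ there is $P^{ij}\in\Pscr$ with $P^{ij}_i\ge k_i/M$ and $P^{ij}_j\le(k_j+1)/M$. If $P^*$ is a fixed point of $\Phi$, then $\lfloor MP^*\rfloor$ is feasible. Feasibility is a conjunction of implications of the form $k_i\ge a\Rightarrow k_j\ge a'$. So we can find a feasible $k$ minimizing $\bar c(k)$ by one minimum cut computation on $O(nM)$ vertices~\cite{Pi,HN}. Put $P:=\bigvee_i\bigwedge_jP^{ij}$. Then $k_i/M\le P_i\le(k_i+1)/M$ for all $i$. By Proposition~\ref{pr:conn}, $\bar c(P)$ exceeds the minimum cost by at most $2n/M\le\eps/2$.

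To estimate $\res(P)$, consider a join $Z$ of points $Z^1,\ldots,Z^n$ with $\res\le\rho$. By monotonicity, $|(Z-\Phi(Z))^+|\le n\rho$. Since $\Phi$ is a transfer, $|\Phi(Z)|-|Z|\le|\Phi(Z^1)|-|Z^1|\le\rho$. Hence $\res(Z)\le(2n+1)\rho\le3n\rho$. The same bound holds for meets, by the dual argument. Therefore $\res(P)\le18n^2\eta=\eps/3$.

\emph{Stage 3.} For $P=(p,q)$, put $x^F:=C_F(p)$ and $x^W:=C_W(b-q)$, and output $x:=x^F\wedge x^W$. This vector is acceptable by (A2). We have
\[
 |x^F-(p-q)|+|x^W-(p-q)|=\res(P)\le\eps/3.
\]
So $x$ is within $\eps/3$ of each of $x^F$, $x^W$ and $p-q$. This gives the bound on the cost.

Consider an edge $e$. If $p(e)>x^F(e)$, then $e\notin I_F(x^F)$ by Lemma~\ref{lm:int}(b). Since $C_F$ is 2-Lipschitz, $C_F(x[e])(e)\le x(e)+\eps$. The case $b(e)-q(e)>x^W(e)$ is symmetric. In the remaining case, $q(e)\le\eps/3$ and $b(e)=x^W(e)+q(e)\le x(e)+\eps$. Thus $x$ is $\eps$-stable.
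\end{proof}

\section{Concluding remarks}\label{sec:concl}

\textbf{I.} Theorem~\ref{tm:char} shows that in real markets rotations need not resemble cycles. Suppose that each edge value is monotone on $S$. Then (L2) can be made void, by taking $\alpha^e=\beta^e=\xmax$ for nondecreasing edges and $\alpha^e=\beta^e=\xmin$ for the others. So only (L1) has to be checked. For instance, let $\chi\ne0$ have a connected support and zero sum on each $E_v$. Then the segment from $(-\chi)^+$ to $\chi^+$ is a stable set, and a positive multiple of $\chi$ is its only rotation vector.

A rotation can even be disconnected. Take three 4-cycles such that the outer two are disjoint and each shares one vertex with the middle one. Give them alternating values $t,1-t$, with $t=s$ on the outer cycles and $t=\kappa(s)$ on the middle one. Here $\kappa$ is an increasing homeomorphism of $[0,1]$ with $\kappa'=0$ almost everywhere. As $s$ runs over $[0,1]$, we obtain a stable set. For Lebesgue-almost every $s$, the rotation is supported on the two outer cycles.
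\medskip

\textbf{II.} Gradual release of rotations occurs in integer markets too. In Example~1 on the integer square, take
\[
 g(s,t):=\bigl(\max\{s,\lceil(s+t)/2\rceil\},\ \min\{t,\lfloor(s+t)/2\rfloor\}\bigr).
\]
Then $\Sscr$ is the set of integer points with $0\le t\le s\le B$, and it has $(B+1)(B+2)/2$ elements. The poset of~\cite[Sect.~5.3]{K2} applies each rotation with its largest feasible weight. Here it is a chain of two rotations of weight $B$, and has only $2B+1$ closed functions. So for $B\ge2$ that representation fails as stated. The reason is that a partial shift along one rotation can make another one applicable, contrary to assertion~(4.1) of~\cite{K2}. Theorem~\ref{tm:repr} gives the correct poset, which has $2B$ elements.
\medskip

\textbf{III.} Any deterministic algorithm with the guarantee of Theorem~\ref{tm:cost} needs $\Omega(1/\eps)$ oracle calls, already for eight edges. In Example~1 on the real unit square, put $\sigma:=s_1+s_2$ and $g(s):=(\sigma/2+\psi(\sigma),\,\sigma/2-\psi(\sigma))$, where $\psi$ is $\frac12$-Lipschitz and $\psi(0)=\psi(2)=0$. Let the cost be $s_2-s_1$. A call reveals at most one value of $\psi$.

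Suppose that the algorithm makes $k$ calls when $\psi\equiv0$. In an $\eps$-stable vector, each value is within $\eps$ of its limit. So $|s_i-g_i(s)|\le2\eps$, and the output costs at least $-4\eps$. The same output is produced when $\psi$ has a tent of height $1/(2k+2)$ on an interval missed by the calls. Then the optimum is $-1/(k+1)$. Hence $k+1\ge1/(5\eps)$.
\medskip

\textbf{IV.} Theorem~\ref{tm:repr} covers all product domains $\Bscr$, whereas Theorems~\ref{tm:char} and~\ref{tm:cost} are proved for real markets only. An exact characterization of the stable sets of integer markets on a given graph is left open.

\end{document}
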